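\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Qf}{Q^{\rm flat}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Nonlinear normal form of nilpotent vector field\\[4pt]
near the tip of the pure spinor cone}

\bigskip\bigskip
Claude. Autonomous unpublished manuscript
\vskip 1cm
\end{center}

\begin{abstract}
The BRST operator of the Type II pure spinor string defines an odd nilpotent vector field $Q$ on a bundle of cones over superspace. Mikhailov and Zavaleta identified the first order deformations of the flat $Q$ with linearized supergravity, up to undetermined zero modes. Here we treat the exact equation $Q^2=0$ and keep the zero modes. We construct three local invariants of a nondegenerate $Q$, and show that $Q$ comes from a solution of the full Type II supergravity equations if and only if they vanish. The $B$-field and the dilaton are obtained from $Q$. Nilpotence does not force any of the invariants to vanish. Two of them lead to generalized supergravity and to Howe--Lambert--West supergravity, and the third to exact solutions with different left and right metrics. However, a nilpotent $Q$ which agrees with a supergravity background at a single point, through the order of the Riemann tensor, is itself a supergravity background. This order cannot be lowered.
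\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

In the pure spinor formalism, the BRST transformations of the superspace coordinates and of the ghosts close among themselves. A Type II background therefore gives a finite-dimensional object: an odd vector field $Q$, with $Q^2=0$, on a bundle of cones over superspace. Mikhailov and Zavaleta \cite{MZ} asked whether this vector field alone contains all the supergravity (SUGRA) fields and enforces their equations of motion. They obtained a positive answer at first order around flat space, after discarding some finite-dimensional spaces of ``zero modes''. Their argument for higher orders depends on cohomology groups which were not computed.

Beyond first order the zero modes cannot be discarded, because a constant switched on at first order enters the equations of the other fields at second order. In this paper we answer the question of \cite{MZ} for the exact equation $Q^2=0$. The literal answer is negative. It becomes positive after finitely many conditions are imposed at one point, and we find the precise order in the Taylor expansion up to which they are needed.

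\subsection{Definition of $M$ and $Q$}

Let $Z$ be a connected complex supermanifold of dimension $(10|32)$, and let
\begin{equation}
M=Z\times C_L\times C_R
\end{equation}
where $C_L$ and $C_R$ are the cones $\lambda_L\Gamma^m\lambda_L=0$ and $\lambda_R\Gamma^m\lambda_R=0$. The two spinors may have equal or opposite chirality. The ghost number is the degree in $\lambda$.

We study odd vector fields $Q$ on $M$ which are polynomial in $\lambda$, have ghost number one, and satisfy $Q^2=0$. They are considered up to changes of coordinates on $Z$, and up to local rotations and rescalings of $\lambda_L$ and $\lambda_R$ separately. On functions on $Z$:
\begin{equation}
Qf=\lambda_L^\alpha E_\alpha f+\lambda_R^{\hat\alpha}E_{\hat\alpha}f
\end{equation}
We always assume that $Q$ is \emph{nondegenerate}, in the following sense:
\begin{itemize}
\item the 32 odd vector fields $E_\alpha,E_{\hat\alpha}$ are independent at every point;
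\item modulo them, the anticommutators $\{E_\alpha,E_\beta\}$ span $TZ$, and so do $\{E_{\hat\alpha},E_{\hat\beta}\}$.
\end{itemize}
This is an open condition. It holds in flat space:
\begin{equation}
\Qf=\lambda_L^\alpha D^L_\alpha+\lambda_R^{\hat\alpha}D^R_{\hat\alpha},\qquad
D^{L,R}=\frac{\p}{\p\theta_{L,R}}+\Gamma^m\theta_{L,R}\frac{\p}{\p x^m}
\end{equation}
We assign \emph{weight} 2 to $x$ and weight 1 to $\theta$ and $\lambda$. Then $\Qf$ has weight 0. In the Taylor expansion of a curved $Q$, the fluxes appear at weight 2 and the Riemann tensor at weight 4. A function on $Z$ \emph{vanishes through weight $n$} at $z_0$ if every product of at most $n$ of the $E_\alpha,E_{\hat\alpha}$, applied to it, gives zero at $z_0$.

\subsection{Our results}

For a coframe $(e^m,\psi_L^\alpha,\psi_R^{\hat\alpha})$ on $Z$ we denote:
\begin{equation}
L^m=\tfrac12\,\psi_L\Gamma^m\psi_L,\qquad R^m=\tfrac12\,\psi_R\Gamma^m\psi_R
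\end{equation}
A \emph{generalized background} is a coframe together with a three-form $H$ such that:
\begin{equation}\label{GS}
de^m=L^m+R^m \ \bmod e,\qquad H=e^m(L_m-R_m)\ \bmod e^2,\qquad dH=0
\end{equation}
Up to normalization, these are the kappa-symmetry constraints, Eq.~(1.6) of \cite{WT}. Tseytlin and Wulff showed that they imply the generalized Type II equations of motion. These reduce to the standard equations when the dilatino is the spinor derivative of a scalar superfield. In that case we speak of a \emph{SUGRA background}. (The details in \cite{WT} are given for Type IIB. For Type IIA, where a Romans mass is allowed, see also \cite{Tsimpis}.)

Every generalized background defines a nilpotent $Q$, as we show in Section \ref{sec:converse}. In the opposite direction, we associate to $Q$ three invariants:
\begin{itemize}
\item A traceless symmetric tensor $\kappa_{mn}$. The left and right anticommutators define two conformal structures, and $\kappa$ measures their difference.
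\item If $\kappa=0$, a scalar $\mu$. It is the curvature of a canonical scale connection, and it can be nonzero only in Type IIA.
\item If $\kappa=0$, a vector $k_m$. It is the obstacle to the existence of a $Q$-invariant volume form.
\end{itemize}

\begin{theorem}\label{T1}
Let $Q$ be nondegenerate and nilpotent. Locally on $Z$:
\begin{enumerate}
\item[(a)] $Q$ comes from a generalized background if and only if $\kappa=0$ and $\mu=0$. The form $H$ is then determined by $Q$ up to a constant factor.
\item[(b)] $Q$ comes from a SUGRA background if and only if $\kappa$, $\mu$ and $k$ all vanish.
\item[(c)] The vector fields with $\kappa=0$ and $\mu$ invertible are exactly those obtained by reducing a solution of eleven-dimensional SUGRA along a non-null vector field which rescales it nontrivially. These are the backgrounds of Howe--Lambert--West supergravity \cite{HLW,LLP}.
\end{enumerate}
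\end{theorem}

\begin{theorem}\label{T2}
Let $Q$ be nondegenerate and nilpotent, and let $z_0\in Z$.
\begin{enumerate}
\item[(a)] If $\kappa$ vanishes through weight 4 at $z_0$, then $\kappa=0$ everywhere. In that case $\mu=0$ everywhere if $\mu(z_0)=0$, and $k=0$ everywhere if $k$ vanishes through weight 2 at $z_0$.
\item[(b)] Let $Q_0$ come from a SUGRA background, and choose coordinates centered at $z_0$ in which $Q_0-\Qf$ has positive weight. If $Q-Q_0$ contains only terms of weight $\geq5$, then $Q$ comes from a SUGRA background near every point of $Z$.
\item[(c)] There is a nilpotent $Q$ with $\kappa\neq0$ such that $Q-\Qf$ has weight 4. Thus the orders 4 in (a) and 5 in (b) are optimal.
\end{enumerate}
\end{theorem}

Theorem \ref{T2} also sharpens the linearized statement. Applied to $\Qf+\epsilon Q_1$ with $\epsilon^2=0$, it shows that every cocycle $Q_1$ of weight $\geq5$ is a linearized SUGRA solution, with no exceptions, and that this fails at weight 4.

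For $\kappa\neq0$ we construct exact solutions on any background with a symmetry preserving the $B$-field, but we do not classify all solutions. We do not discuss reality conditions.

\subsection{Relation to previous work}

The nonlinear constraints of the pure spinor sigma-model were derived by Berkovits and Howe \cite{BH}; see also \cite{Guttenberg,M15}. There a $B$-field is given from the start, and the constraints include conditions on $H$. These tie the left and right metrics together and fix their scale. Our hypotheses contain no $B$-field, which is why $\kappa$ and $\mu$ appear. The two independent structure groups and the shifts of the connection which we use are taken from \cite{BH}.

The divergence of $Q$ was introduced into this problem in \cite{MZ}. That paper also observed that the linearized difference of the two frames satisfies a conformal Killing equation. The description of pure spinor functions as a quotient of differential forms is known, see \cite{DFGT,HRSW}. In \cite{HRSW} it is applied to deformations of a single odd distribution.

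The use of a scale connection follows Howe's treatment of eleven dimensions \cite{Howe}. Tsimpis \cite{Tsimpis} found the Romans and Howe--Lambert--West theories as the only massive deformations of Type IIA, assuming that the torsion up to dimension $1/2$ is that of the massless theory. Theorem \ref{T1}(c) shows how the second of them arises from $Q^2=0$.

Superconformal Killing tensors, which control $\kappa$, were studied by Howe and Lindstr\"om \cite{HL}. The bound on their weight which we need is proved in Appendix \ref{app}. Linearized deformations built from pairs of symmetries, including nonphysical ones, appear in \cite{BBMR,M12}. Our solutions with $\kappa\ne0$ are exact versions of such deformations.

\section{Notations}\label{sec:not}

All functions are holomorphic. To allow fermionic component fields and infinitesimal parameters, coefficients may lie in any finite-dimensional local supercommutative algebra.

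Differential forms are functions on $\Pi TZ$. Thus $d$ and $e^m$ are odd, while $\psi_L$ and $\psi_R$ are even. The sign $\equiv$ means equality modulo the ideal generated by the $e^m$, and ``mod $e^p$'' refers to the $p$-th power of this ideal. A term has \emph{type} $(p,q)$ if it has degree $p$ in $\psi_L$ and degree $q$ in $\psi_R$.

Vector indices are contracted with $\delta_{mn}$, and $\hat u=u_m\Gamma^m$. Let $\g={\bf C}\oplus so(10)$. An element $X_{mn}=s\delta_{mn}+a_{mn}$ of $\g$ acts on spinors as $\frac12s+\frac14a_{mn}\Gamma^{mn}$, so that:
\begin{equation}
\psi_L\Gamma^mX\psi_L=X^m{}_nL^n
\end{equation}
The Fierz identity reads:
\begin{equation}\label{Fierz}
(\psi_L\Gamma_n\xi)\,\Gamma^n\psi_L=-\hat L\xi,\qquad \hat L\psi_L=0,\qquad L_mL^m=0
\end{equation}
We need four standard facts. The first three hold equally for the right sector.

\paragraph{Fact 1.} \emph{Polynomial vector fields on the cone are generated by $\g$ over the functions.}

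Indeed, on the projectivized cone the vector fields of degree $j$ are built from sections of $\mathcal O(j)$ and $T(j)$. By the Borel--Weil theorem \cite{Bott}, these two spaces vanish for $j<0$ and are irreducible for $j\geq0$.

\paragraph{Fact 2.} \emph{If $Y_m$ is linear in $\psi_L$ and $Y_mL^m=0$, then $Y_m=\psi_L\Gamma_m\Psi$ for some spinor $\Psi$.}

Indeed, $Y$ lies in ${\bf 144}\oplus{\bf 16}$. The map $Y\mapsto Y_mL^m$ is nonzero, and it kills the $\bf16$ by Eq.~(\ref{Fierz}).

\paragraph{Fact 3.} \emph{For any spinors $h_m$ there is a $\g$-valued $Y$, linear in $\psi_L$, with $Y\psi_L=h_mL^m$.}

Take $Y=(\psi_L\Gamma^mg_n)\Gamma^n\Gamma_m$. Then $Y\psi_L=-L^m\Gamma^n\Gamma_mg_n$, and the map $g_m\mapsto\Gamma^n\Gamma_mg_n$ is invertible, with eigenvalues $2$ and $-8$.

\paragraph{Fact 4.} \emph{Let $de^m\equiv L^m+R^m$ and $p\geq2$. A closed $p$-form which is zero mod $e^{p-1}$ is zero.}

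Write the form as $\psi_L^\alpha I_\alpha+\psi_R^{\hat\alpha}I_{\hat\alpha}+I_0$, where the $I$'s contain only $e$. At the lowest order in $e$, $d$ acts as $(L+R)^m\p/\p e^m$. The terms of type $(1,2)$ and $(2,1)$ give $I_\alpha=I_{\hat\alpha}=0$. The next order then gives $I_0=0$.

\section{Setup: $Q$ as a differential ideal}\label{sec:setup}

\subsection{Normal form of the coframe}

Choose a coframe such that the $e^m$ annihilate $E_\alpha,E_{\hat\alpha}$, and $\psi_L,\psi_R$ are dual to them. The substitution $e\mapsto0$, $\psi\mapsto\lambda$ is a homomorphism $\pi$ from forms on $Z$ onto functions on $M$. Its kernel is the ideal:
\begin{equation}
\I=(e^m,L^m,R^m)
\end{equation}
We have $\pi d=Q\pi$. Indeed, both sides are derivations along $\pi$. They agree on a function $f$ by definition, and on $df$ because $Q^2=0$. In particular $d\I\subset\I$. Conversely, whenever $d\I\subset\I$, the operator $d$ descends to a nilpotent $Q$. This is the sense in which $Q$ ``comes from'' a coframe.

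Since $de^m\in\I$, it equals a linear combination of $L^n$ and $R^n$ modulo $e$. Nondegeneracy says that both matrices of coefficients are invertible. After a linear change of the $e^m$:
\begin{equation}\label{de}
de^m=L^m+K^m{}_nR^n-\omega^m{}_ne^n
\end{equation}
Here $K$ is an invertible matrix of functions, and $\omega$ is a matrix of one-forms.

By Fact 1, $Q\lambda_L=-\pi(\Omega_L)\lambda_L$ for some $\g$-valued one-form $\Omega_L$. Therefore:
\begin{equation}
d\psi_L\equiv-\Omega_L\psi_L+h_mL^m+h'_mR^m
\end{equation}
Since $K$ is invertible, the last term can be removed by adding to $\psi_L$ a combination of the $e^m$. The remaining term with $L^m$ is absorbed into $\Omega_L$ by Fact 3. Doing the same for $\psi_R$, we obtain the normal form:
\begin{equation}\label{dpsi}
d\psi_L\equiv-\Omega_L\psi_L,\qquad d\psi_R\equiv-\Omega_R\psi_R
\end{equation}

\subsection{Equation for $K$}

Substituting Eqs.~(\ref{de}) and (\ref{dpsi}) into $d^2e=0$ gives:
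\begin{equation}
(\omega-\Omega_L)L+(dK+\omega K-K\Omega_R)R\equiv0
\end{equation}
The terms of type $(2,1)$ show that the first bracket contains no $\psi_R$. The terms of type $(1,2)$ show that the second bracket contains no $\psi_L$. To the types $(3,0)$ and $(0,3)$ we apply Fact 2. The result is:
\begin{equation}\label{master}
\omega\equiv\Omega_L+X_L,\qquad dK+\omega K-K\Omega_R\equiv X_R
\end{equation}
where, for some vector-spinors $\Psi_L$ and $\Psi_R$:
\begin{equation}\label{X}
(X_L)_{mn}=\psi_L\Gamma_n\Psi_{Lm},\qquad (X_R)_{mn}=\psi_R\Gamma_n\Psi_{Rm}
\end{equation}

\subsection{Definition of $\kappa$}

Local rotations and rescalings of $\lambda_L$ and $\lambda_R$ multiply $K$ by conformal matrices from the left and from the right. We define:
\begin{equation}
\kappa=\mbox{traceless part of }KK^T
\end{equation}
It transforms as a tensor.

If $\kappa=0$, then $K$ is a multiple of an orthogonal matrix. A reflection can be absorbed by replacing $\psi_R$ with $\Gamma_1\psi_R$, which only relabels the right cone by spinors of the other chirality. We can therefore set $K=1$. After that, equal chiralities correspond to Type IIB and opposite chiralities to Type IIA.

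\section{Coefficients of normal form when $\kappa=0$}\label{sec:coef}

\subsection{Summary of result}

Let $K=1$. There is a $\g$-valued connection $\nabla=d+\omega$ such that:
\begin{align}
\nabla e^m&=L^m+R^m\label{Se}\\
\nabla\psi_L&=\tau_L+e^m(a_m\psi_L+P_L\Gamma_m\psi_R)\quad\bmod e^2\label{SL}\\
\nabla\psi_R&=\tau_R+e^m(-a_m\psi_R+P_R\Gamma_m\psi_L)\quad\bmod e^2\label{SR}
\end{align}
Here $a_m\in so(10)$, and $a_{mnp}=(a_m)_{np}$ is totally antisymmetric. The $P_L,P_R$ are bispinors. The forms $\tau$ are given in terms of two spinors $\chi_L,\chi_R$:
\begin{equation}\label{tau}
\tau_L=(\psi_L\chi_L)\psi_L-\hat L\chi_L,\qquad \tau_R=(\psi_R\chi_R)\psi_R-\hat R\chi_R
\end{equation}
The scale connection $w=\frac1{10}\omega^m{}_m$ satisfies:
\begin{equation}\label{mu}
dw\equiv\mu\,(\psi_L\psi_R)
\end{equation}
In Type IIB there is no scalar product $(\psi_L\psi_R)$, and we put $\mu=0$. Eq.~(\ref{mu}) is the definition of $\mu$. Finally:
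\begin{equation}\label{PP}
\mu=0\quad\Longrightarrow\quad P_R^T=-P_L
\end{equation}

\subsection{Computation}

\subsubsection{Dilatinos}

With $K=1$, Eq.~(\ref{master}) gives $X_L-X_R\equiv\Omega_R-\Omega_L$. Hence $X_L$ and $X_R$ take values in $\g$, and so does $\omega$ modulo $e$.

In particular the diagonal entries of $X_L$ are all equal. This means that $\Gamma_m\Psi_{Lm}$ (no sum) does not depend on $m$. We write $\Psi_{Lm}=-\frac12\Gamma_m\chi_L$. The scalar part of $X_L$ is then $s=-\frac12\psi_L\chi_L$, and Eq.~(\ref{Fierz}) gives:
\begin{equation}
X_L\psi_L=\left(\tfrac14(X_L)_{mn}\Gamma^m\Gamma^n-2s\right)\psi_L=\tau_L
\end{equation}
Therefore $\nabla\psi_L\equiv\tau_L$, and similarly $\nabla\psi_R\equiv\tau_R$. We note that, by Eq.~(\ref{Fierz}):
\begin{equation}
\psi_L\Gamma^m\tau_L=\psi_R\Gamma^m\tau_R=0
\end{equation}

\subsubsection{Equations following from $\nabla^2\psi$}

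Choose the $e$-components of $\omega$ in $\g$, for the moment arbitrarily. Let $F=d\omega+\omega^2$. We can write:
\begin{align}
\nabla e^m&=L^m+R^m+\tfrac12t^m{}_{np}e^ne^p\\
\nabla\psi_L&=\tau_L+e^m(a^L_m\psi_L+b^L_m\psi_R)\quad\bmod e^2
\end{align}
with some matrices $a^L_m,b^L_m$, and similarly for $\psi_R$. Applying $\nabla$ once more:
\begin{equation}
F\psi_L\equiv\nabla\tau_L+(L+R)^m(a^L_m\psi_L+b^L_m\psi_R)
\end{equation}
Modulo $e$, the term $\nabla\tau_L$ is at least quadratic in $\psi_L$. Therefore:
\begin{itemize}
\item the type $(0,3)$ gives $R^mb^L_m\psi_R=0$, so $b^L_m=P_L\Gamma_m$ by Fact 2;
\item the type $(1,2)$ gives $F_{(0,2)}=R^ma^L_m$, so $a^L_m\in\g$.
\end{itemize}
In the same way $b^R_m=P_R\Gamma_m$ and $F_{(2,0)}=L^ma^R_m$.

Adding $e^mc_m$ to $\omega$ adds $c_m$ to both $a^L_m$ and $a^R_m$. We fix this freedom by requiring $a^L_m=-a^R_m=a_m$.

\subsubsection{Equations following from $\nabla^2e$}

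The terms linear in $e$ in $\nabla^2e=Fe$ are:
\begin{equation}\label{Fmn}
F_{mn}\equiv(a_n)_{mp}(L-R)^p+t_{mpn}(L+R)^p+\psi_L\left(\Gamma_mP_L\Gamma_n+\Gamma_nP_R^T\Gamma_m\right)\psi_R
\end{equation}
Comparing with the values of $F_{(2,0)}$ and $F_{(0,2)}$ found above:
\begin{equation}
-(a_p)_{mn}=(a_n)_{mp}+t_{mpn},\qquad (a_p)_{mn}=-(a_n)_{mp}+t_{mpn}
\end{equation}
Hence $t=0$ and $(a_p)_{mn}=-(a_n)_{mp}$. Total symmetrization of the last equation shows that the scalar part of $a_p$ vanishes. Therefore $a_{pmn}$ is totally antisymmetric.

It remains to consider the type $(1,1)$. Since $F$ takes values in $\g$, each diagonal entry $F_{mm}$ equals $dw$. Thus $dw\equiv\psi_L\Phi\psi_R$, where:
\begin{equation}\label{Phi}
\Phi=\Gamma_m(P_L+P_R^T)\Gamma_m\qquad\mbox{for every $m$ (no sum)}
\end{equation}
Comparing two values $m\neq n$ we get $\Phi=\Gamma_m\Gamma_n\Phi\,\Gamma_n\Gamma_m$. Since $(\Gamma_m\Gamma_n)^2=-1$, this says that the bilinear form $\Phi$ is invariant under the generator $\Gamma_{mn}$. An $so(10)$-invariant pairing is zero for equal chiralities, and is a multiple of $(\psi_L\psi_R)$ for opposite chiralities. This proves Eq.~(\ref{mu}). Eq.~(\ref{PP}) follows from Eq.~(\ref{Phi}).

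\section{Divergence of $Q$}\label{sec:div}

We continue to assume $K=1$. Each cone carries a $Spin(10)$-invariant volume form $[d\lambda]$ of degree 8 in $\lambda$, see \textit{e.g.} \cite{B04}. Let ${\rm vol}$ be the product of $[d\lambda_L][d\lambda_R]$ and the Berezinian of the coframe. We denote $\psi\chi=\psi_L\chi_L+\psi_R\chi_R$.

\subsection{Summary of result}

With respect to ${\rm vol}$:
\begin{align}
\dv Q&=2\,\pi(\psi\chi-w)\label{divQ}\\
Q\mu&=-\tfrac12\,\mu\,\dv Q\label{Qmu}
\end{align}

\subsection{Computation}

The vector field $d$ on $\Pi TZ$ preserves the canonical volume form. In the coordinates $(z,e,\psi)$ this says:
\begin{equation}
\dv_Z(\psi_L^\alpha E_\alpha+\psi_R^{\hat\alpha}E_{\hat\alpha})\equiv-\frac{\p(de^m)}{\p e^m}-\frac{\p(d\psi)}{\p\psi}
\end{equation}
where the last term is summed over all 32 components. Let $y$ be the part of $\p(\omega\psi)/\p\psi$ in which the derivative acts on $\omega$. From Eqs.~(\ref{Se})--(\ref{tau}):
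\begin{equation}
\frac{\p(de^m)}{\p e^m}\equiv10w,\qquad \frac{\p(d\psi)}{\p\psi}\equiv-16w-y+(17-10)\,\psi\chi
\end{equation}
So the directions along $Z$ contribute $\pi(6w+y-7\psi\chi)$ to $\dv Q$.

On the left cone we have:
\begin{equation}\label{Qlambda}
Q\lambda_L=-\pi(\omega)\lambda_L+(\lambda_L\chi_L)\lambda_L
\end{equation}
and similarly on the right cone. Since $[d\lambda]$ has degree 8, the two cones together contribute $\pi(-8w-y+9\psi\chi)$. The sum is Eq.~(\ref{divQ}).

Next, $\pi(dw)=\mu(\lambda_L\lambda_R)$ is $Q$-closed. By Eq.~(\ref{Qlambda}), $Q(\lambda_L\lambda_R)=\pi(\psi\chi-w)(\lambda_L\lambda_R)$. The function $(\lambda_L\lambda_R)$ is not a zero divisor, so Eq.~(\ref{Qmu}) follows.

\subsection{Definition of $k$}

Write $\dv Q=\pi(\eta)$ for a one-form $\eta$. From $Q^2=0$ we have $Q\dv Q=0$, that is $d\eta\in\I$. There is a unique choice of the $e$-components of $\eta$ for which:
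\begin{equation}\label{k}
d\eta=k_m(L-R)^m+e^mY_m
\end{equation}
with some one-forms $Y_m$. This defines $k_m$. Multiplying ${\rm vol}$ by a function on $Z$ adds an exact form to $\eta$, and does not change $k$. By Fact 4, $k=0$ if and only if $d\eta=0$. Thus \emph{$k=0$ if and only if, locally, $Q$ preserves some volume form $f(z)\,{\rm vol}$.}

Applying $d$ to Eq.~(\ref{k}):
\begin{equation}
(Y_m+\nabla k_m)L^m+(Y_m-\nabla k_m)R^m\equiv0
\end{equation}
The mixed types determine $Y_m$. The types $(3,0)$ and $(0,3)$ then give, by Fact 2:
\begin{equation}\label{dk}
\nabla k_m\equiv\psi_L\Gamma_m\rho_L+\psi_R\Gamma_m\rho_R
\end{equation}
for some spinors $\rho_L,\rho_R$.

\section{Supergravity equations}

In this Section we prove Theorem \ref{T1}.

\subsection{Construction of the three-form}\label{sec:H}

Let $\kappa=0$ and $\mu=0$. Then $dw\equiv0$, so $dw=0$ by Fact 4. We rescale the coframe to make $w=0$, and define:
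\begin{equation}
H=e^m(L_m-R_m)-\tfrac13a_{mnp}e^me^ne^p
\end{equation}
From Eqs.~(\ref{SL}), (\ref{SR}) and (\ref{PP}):
\begin{equation}
\nabla(L-R)_m=e^n\left[a_{nmp}(L+R)^p+\psi_L(\Gamma_mP_L\Gamma_n+\Gamma_nP_L\Gamma_m)\psi_R\right]\quad\bmod e^2
\end{equation}
The bispinor term is symmetric in $m,n$, and $(L+R)^m(L-R)_m=0$. Therefore:
\begin{equation}
d\left[e^m(L_m-R_m)\right]=a_{mnp}e^me^n(L+R)^p\quad\bmod e^3
\end{equation}
This cancels against the differential of the second term in $H$. So the closed four-form $dH$ is zero mod $e^3$, and by Fact 4 it vanishes. We have obtained a generalized background.

\subsection{From the three-form to $Q$}\label{sec:converse}

We prove the converse in a slightly more general form, which will also cover the reduction from eleven dimensions.

\begin{lemma}
Suppose that $de^m\equiv L^m+R^m$, and that a three-form $H$ and a one-form $A$ satisfy:
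\begin{equation}
H=e^m(L_m-R_m)\ \bmod e^2,\qquad dH=AH\ \bmod e^2
\end{equation}
Then $d\I\subset\I$, the resulting $Q$ has $K=1$, and $w\equiv-\frac12A$.
\end{lemma}

\begin{proof}
From $d^2e=0$ we get $d(L+R)^m\in\I$. Write $H=e^m(L-R)_m+\frac12e^me^nY_{mn}$, with $Y_{mn}$ antisymmetric. Consider the coefficient of $e^m$ in $dH-AH$. Every term in it, except $d(L-R)_m$, is proportional to $L$ or $R$. Hence $d(L-R)_m\in\I$. So $Q$ exists, and $K=1$.

Bringing the coframe to the normal form changes $\psi$ by multiples of $e$, which does not affect the hypotheses. By Section \ref{sec:coef}, $d[e^m(L-R)_m]=-2w\,e^m(L-R)_m$ mod $e^2$. The equation for $dH$ becomes:
\begin{equation}
(A+2w)(L-R)_n+Y_{mn}(L+R)^m\equiv0
\end{equation}
The terms of type $(1,2)$ say that the $\psi_L$-components of $(A+2w)\delta_{mn}$ and $Y_{mn}$ are equal. One is symmetric and the other antisymmetric, so both vanish. The type $(2,1)$ does the same for the $\psi_R$-components.
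\end{proof}

For a generalized background $A=0$, so $w=w_me^m$ and $dw\equiv w_m(L+R)^m$. Comparison with Eq.~(\ref{mu}) gives $\mu=0$ and $w=0$. The condition $w=0$ fixes the scale of the coframe up to a constant. In a given scale, $H$ is unique by Fact 4. This proves Theorem \ref{T1}(a).

\subsection{Dilaton}

In the coframe of Section \ref{sec:H}, Eq.~(\ref{tau}) is, up to normalization, the dimension $1/2$ torsion in Eq.~(3.14) of \cite{WT}. So $\chi_L,\chi_R$ are the dilatinos. By Eq.~(\ref{divQ}) with $w=0$, the volume form $\exp(-2\phi)\,{\rm vol}$ is $Q$-invariant if and only if:
\begin{equation}
\chi_{L\alpha}=E_\alpha\phi,\qquad\chi_{R\hat\alpha}=E_{\hat\alpha}\phi
\end{equation}
Such a $\phi$ exists if and only if $k=0$. This proves Theorem \ref{T1}(b).

Generalized backgrounds without a dilaton exist. The $\eta$-deformation of $AdS_5\times S^5$ discussed in \cite{WT} is an example. They give nilpotent vector fields with $k\neq0$.

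\subsection{Reduction from eleven dimensions}

We use the following theorem of Howe \cite{Howe}. Let a supermanifold of dimension $(11|32)$ have a coframe with:
\begin{equation}\label{eleven}
d\tilde e^a=\tfrac12\Psi\Gamma^a\Psi\quad\bmod\tilde e
\end{equation}
Then it carries a canonical flat scale connection, and locally it is a solution of eleven-dimensional SUGRA. In a parallel scale there is a closed four-form $G$, proportional to $\tilde e^a\tilde e^b\,\Psi\Gamma_{ab}\Psi$ mod $\tilde e^3$. Thus $G$ is determined by the distribution $\tilde e=0$ up to a constant factor.

Splitting $\Psi=(\psi_L,\psi_R)$ and making constant rescalings, we can write Eq.~(\ref{eleven}) as:
\begin{equation}\label{split}
d\tilde e^m=L^m+R^m,\qquad d\tilde e^{11}=(\psi_L\psi_R)\qquad\bmod\tilde e
\end{equation}

\paragraph{From eleven to ten.}
Let $v=\p/\p y$ be an even vector field which preserves the distribution and is non-null, \textit{i.e.} $\tilde e^a(v)\tilde e_a(v)$ is invertible. Then $\Lie_vG=cG$ for a constant $c$.

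On a slice $y={\rm const}$, rotate the coframe and shift $\Psi$ so that $\tilde e^m(v)=0$ and $\Psi(v)=0$. Extend this coframe by the flow of $v$. Then $e^m=\tilde e^m$ and $\psi_{L,R}$ descend to the quotient $Z$, and $\tilde e^{11}$ is proportional to $dy+A'$ for a one-form $A'$ on $Z$. By Eq.~(\ref{split}):
\begin{equation}
de^m\equiv L^m+R^m,\qquad dA'\equiv f\,(\psi_L\psi_R)
\end{equation}
with $f$ invertible. Decompose the four-form as:
\begin{equation}
G=\exp(cy)\left((dy+A')H+G'\right)
\end{equation}
with $H$ and $G'$ on $Z$. From the leading term of $G$ we see that $G'=0$ mod $e^2$, and that after a rescaling of the coframe $H=e^m(L-R)_m$ mod $e^2$. The coefficient of $dy$ in $dG=0$ is:
\begin{equation}
dH=cA'H+cG'
\end{equation}
The Lemma applies with $A=cA'$. It gives a nilpotent $Q$ with $\kappa=0$ and $w\equiv-\frac c2A'$. Taking the part of $dw$ of type $(1,1)$:
\begin{equation}\label{muc}
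\mu=-\tfrac12\,cf
\end{equation}
For example, flat superspace with $v$ the dilatation gives $\mu\neq0$.

\paragraph{From ten to eleven.}
Let $\kappa=0$ and let $\mu$ be invertible. On $Z\times{\bf C}$ put $\tilde e^m=e^m$ and $\tilde e^{11}=\mu^{-1}(dy+w)$. Eq.~(\ref{mu}) implies Eq.~(\ref{split}), so we have a solution of eleven-dimensional SUGRA. Its reduction along $\p/\p y$ returns the original coframe, and hence the original $Q$. By Eq.~(\ref{muc}), $c$ is invertible. This proves Theorem \ref{T1}(c).

By Eq.~(\ref{Qmu}), these vector fields preserve $\mu^2\,{\rm vol}$. So the condition $[\dv Q]=0$ of \cite{MZ} does not exclude them.

\section{Zero modes}

In this Section we prove Theorem \ref{T2}.

\subsection{The invariants are controlled at one point}

Suppose that $\kappa(z_0)=0$. By the polar decomposition, near $z_0$ we can choose the right frame so that $K$ is symmetric with trace 10 and $K(z_0)=1$. Then $K-1$ and $\kappa$ are invertible analytic functions of each other and vanish to the same order. We therefore write $K=1+\kappa$.

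Choose coordinates centered at $z_0$ in which $E_\alpha,E_{\hat\alpha}$ equal $\p/\p\theta$ at $z_0$. The only other terms of weight $-1$ in these vector fields have the form $\theta\,\p/\p x$. Their coefficients have two spinor indices. The symmetric part is fixed by Eq.~(\ref{de}), up to a linear change of $x$. The antisymmetric part is removed by adding to $x$ an expression quadratic in $\theta$. Thus:
\begin{equation}\label{ED}
E=D+\mbox{terms of weight}\geq0
\end{equation}
In these coordinates, a function vanishes through weight $n$ if and only if its Taylor series starts at weight $>n$.

Let $O(\kappa)$ denote terms linear in $\kappa$ with regular coefficients. Eq.~(\ref{master}) becomes:
\begin{equation}
d\kappa\equiv\Omega_R-\Omega_L+X_R-X_L+O(\kappa)
\end{equation}
Contract it with $u^mu^n$ for a constant null vector $u$, and denote $\kappa(u)=\kappa_{mn}u^mu^n$. The $\Omega$'s drop out, because they lie in $\g$. By Eq.~(\ref{X}), the $X$'s drop out on the spinors annihilated by $\hat u$. Therefore:
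\begin{equation}\label{kappaeq}
\zeta_L^\alpha E_\alpha\kappa(u)=O(\kappa),\qquad\zeta_R^{\hat\alpha}E_{\hat\alpha}\kappa(u)=O(\kappa)\qquad\mbox{when }\hat u\zeta_L=\hat u\zeta_R=0
\end{equation}
Suppose that $\kappa\neq0$, and let $n$ be the lowest weight in its Taylor series. The right hand sides of Eq.~(\ref{kappaeq}) have weight $\geq n$. By Eq.~(\ref{ED}), the terms of weight $n-1$ say that the leading term of $\kappa$ solves the flat equations (\ref{Killing}) of Appendix \ref{app}, with rank 2. The Proposition proved there gives $n\leq4$. So if $\kappa$ vanishes through weight 4, it is zero near $z_0$, and hence on all of $Z$.

Now let $\kappa=0$. By Eq.~(\ref{dk}), the same argument applies to $k(u)=k_mu^m$, with rank 1. The leading term of a nonzero $k$ therefore has weight $\leq2$. By Eq.~(\ref{Qmu}), the leading term of a nonzero $\mu$ is annihilated by all the $D$'s, so it is a constant. This proves Theorem \ref{T2}(a).

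\subsection{Comparison with a SUGRA background}

Let $Q$ and $Q_0$ be as in Theorem \ref{T2}(b). Consider the dilatation $\delta_s(x,\theta,\lambda)=(s^2x,s\theta,s\lambda)$. The families $\delta_s^*Q$ and $\delta_s^*Q_0$ are holomorphic in $s$, are flat at $s=0$, and coincide modulo $s^5$.

Our invariants were constructed by differentiating and by solving equations with invertible linear part. Their construction therefore commutes with reduction modulo $s^5$. The invariants of $\delta_s^*Q_0$ vanish, so those of $\delta_s^*Q$ vanish modulo $s^5$.

In the coframe $(s^{-2}\delta_s^*e,\,s^{-1}\delta_s^*\psi)$, which is regular at $s=0$, the first invariant of $\delta_s^*Q$ is $\delta_s^*\kappa$. So $\kappa$ vanishes through weight 4, and by part (a) it is zero. The other two invariants are then defined, and they equal $s^2\delta_s^*\mu$ and $s^2\delta_s^*k$. So $\mu$ and $k$ vanish through weight 2, and by part (a) they are zero. Theorem \ref{T1}(b) completes the proof of Theorem \ref{T2}(b).

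\subsection{Exact solutions with $\kappa\neq0$}

Take a generalized background with $H=dB$. Let $v$ be an even vector field which preserves $B$, and preserves the coframe up to a Lorentz rotation. Put $v^m=i_ve^m$ and $\Lambda=i_vB$. Then:
\begin{equation}
i_v\Lambda=0,\qquad\Lie_v\Lambda=0,\qquad d\Lambda=-i_vH\equiv-v_m(L-R)^m
\end{equation}
Since $\Lambda^2=0$, the operator $\sigma=1-\epsilon\Lambda\,i_v$ is an automorphism of the algebra of forms, for any finite $\epsilon$. We have $[d,\Lambda i_v]=d\Lambda\,i_v-\Lambda\Lie_v$, and the composition $\Lambda i_v\circ[d,\Lambda i_v]$ is zero. Therefore:
\begin{equation}\label{sigma}
\sigma^{-1}d\,\sigma=d+\epsilon\Lambda\Lie_v-\epsilon\,d\Lambda\,i_v
\end{equation}
This operator preserves $\I$, because $d\Lambda\in\I$. So the coframe $(\sigma e,\sigma\psi)$ defines a nilpotent vector field, namely:
\begin{equation}
Q_\epsilon=Q+\epsilon\,\pi(\Lambda)\,\Lie_v
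\end{equation}
Applying Eq.~(\ref{sigma}) to $e^m$:
\begin{equation}
\sigma^{-1}d(\sigma e^m)\equiv L^m+R^m+\epsilon v^mv_n(L-R)^n
\end{equation}
Hence $Q_\epsilon$ is nondegenerate where $\epsilon^2(v\cdot v)^2\neq1$, and:
\begin{equation}
K=(1+\epsilon\,vv^T)^{-1}(1-\epsilon\,vv^T)
\end{equation}
This matrix is not conformal unless $\epsilon v^m=0$.

Now start from flat space and take $v$ to be a Lorentz rotation. The Poincar\'e lemma, applied with the dilatation, gives a Lorentz invariant $B$ of weight 4. Then $Q_\epsilon-\Qf$ has weight 4. The leading term of $\kappa$ is a nonzero multiple of the traceless part of $v_mv_n$, which also has weight 4. This proves Theorem \ref{T2}(c).

\appendix
\section{Superconformal Killing tensors of rank two}\label{app}

Consider polynomials $f(x,\theta_L,\theta_R;u)$ on flat Type II superspace, homogeneous of degree $r$ in a null vector $u$, which satisfy:
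\begin{equation}\label{Killing}
\zeta_LD^Lf=0,\qquad\zeta_RD^Rf=0\qquad\mbox{when }\hat u\zeta_L=\hat u\zeta_R=0
\end{equation}
These are superconformal Killing tensors of rank $r$ \cite{HL}. In other words, $f$ is constant along the super light-like lines of \cite{Witten}.

For $u\neq0$ the space $\ker\hat u={\rm im}\,\hat u$ is eight-dimensional. The anticommutators of the operators in Eq.~(\ref{Killing}) are multiples of $u\cdot\p_x$, not all zero. Therefore:
\begin{equation}\label{along}
u\cdot\p_xf=0
\end{equation}

\begin{proposition}
In both Type IIA and Type IIB, solutions of Eq.~(\ref{Killing}) of rank 2 have weight at most 4. Solutions of rank 1 have weight at most 2.
\end{proposition}

The second statement follows from the first, because $x\cdot u$ is a solution of weight 2 and is not a zero divisor. From now on $r=2$.

The supersymmetry generators preserve Eq.~(\ref{Killing}), lower the weight by one, and have only constants in their common kernel. It is therefore enough to exclude weight 5. The equations are invariant under $\theta_L\to-\theta_L$ and under $\theta_R\to-\theta_R$. So we may assume that a solution of weight 5 is odd in $\theta_L$ and even in $\theta_R$. We will act on it with a right supersymmetry, after describing the possible results.

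\subsection{Leading terms}\label{A1}

Let $\Sigma$ be the bundle, over the quadric of null directions, of linear functions of $\theta_L$ which vanish on $\ker\hat u$. The term of $f$ of lowest degree $j$ in $\theta_L$ is a section of $\Lambda^j\Sigma\otimes\mathcal O(2)$.

Irreducible homogeneous bundles on the quadric are labeled by $(a;\nu)$, where $\nu$ is a highest weight of $so(8)$. By the Borel--Weil theorem \cite{Bott}, the space of sections is irreducible if $a\geq\nu_1$, and is zero otherwise. We have $\mathcal O(1)=(1;0)$ and $\Sigma=(-\frac12;{\bf 8})$, where $\bf8$ is a spinor representation. For $j=3$ and $j=5$ the representation $\Lambda^j{\bf8}$ is irreducible, with $\nu_1=\frac32$, while $a=2-\frac j2<\frac32$. We conclude that
\begin{center}
\emph{the lowest degree in $\theta_L$ cannot be 3 or 5.}
\end{center}
The same holds for $\theta_R$. The argument for each sector uses only the equation of that sector.

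\subsection{Solutions of weight 4 which are odd in both $\theta_L$ and $\theta_R$}\label{A2}

\subsubsection{Summary of result}

Such a solution has the form:
\begin{equation}
f=\theta_L\,\beta(x,u)\,\theta_R+O(\theta^4)
\end{equation}
It is determined by $\beta$, and:
\begin{align}
\beta&=(u\cdot b(x))\,\hat u&&\mbox{in Type IIB, with $b^m(x)$ linear in $x$}\label{betaB}\\
\beta&=(u\cdot x)\,\hat a\hat u-(u\cdot a)\,\hat x\hat u&&\mbox{in Type IIA, with $a^m$ constant}\label{betaA}
\end{align}

\subsubsection{Computation}

\paragraph{General form of $\beta$.}
If $\beta=0$, the coefficient of $\theta_L$ in $f$ begins with $\theta_R^3$. This coefficient satisfies the right equation by itself, so it vanishes by Section \ref{A1}. Then $f$ begins with $\theta_L^3$, and so $f=0$.

For fixed $x$, $\beta$ is a section of $\Sigma_L\otimes\Sigma_R\otimes\mathcal O(2)$. This bundle is a direct sum of pairwise non-isomorphic irreducible bundles. Its fibers are spanned by the sections $\hat uW\hat u$ with constant bispinors $W$. By the Borel--Weil theorem these are all the sections. Hence $\beta=\hat uW(x)\hat u$, with $W$ linear in $x$.

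Expand $W$ in $p$-forms, $p\leq5$. A linear function with values in $p$-forms decomposes into a wedge product with $x$, a contraction with $x$, and, for $p\geq1$, the Cartan product. The first two can be written as $\hat xU+U'\hat x$, and they satisfy the condition $\hat uW(u)\hat u=0$ of Eq.~(\ref{along}). The Cartan products are irreducible and pairwise non-isomorphic. They violate this condition, as one sees on $W=(x\cdot v_1)\hat v_1\cdots\hat v_p$ with $v_1,\ldots,v_p$ spanning an isotropic subspace. Therefore:
\begin{equation}\label{W}
W=\hat xU+U'\hat x
\end{equation}
with constant bispinors $U,U'$. They are even forms in Type IIB and odd forms in Type IIA.

\paragraph{Dirac equation.}
Let $u_0,u_1$ span an isotropic plane, and put $J=\hat u_1\hat u_0$. Choose a dual isotropic plane, and let the index $I$ label the six directions orthogonal to both. Restrict to $u=t^0u_0+t^1u_1$.

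Contract the coefficient of $\theta_L$ in $f$ with $\hat u_0\xi'$, where $\xi'$ is any constant spinor. The result vanishes at $t^1=0$, so it equals $t^1(t^0q_0+t^1q_1)$ for some functions $q_0,q_1$ of $x$ and $\theta_R$.

Let $\xi_i$, $i=1,\ldots,4$, be a basis of the spinors annihilated by the dual plane, and put $D_{Ai}=(\hat u_A\xi_i)D^R$ for $A=0,1$. These operators satisfy:
\begin{equation}
\{D_{Ai},D_{Bj}\}=\epsilon_{AB}\,\p_{ij}
\end{equation}
Here the antisymmetric matrix $\p_{ij}$, proportional to $(\xi_i\Gamma^IJ\xi_j)\p_I$, is the six-dimensional gradient in spinor notation. The right equation says that $t^AD_{Ai}(t^Bq_B)=0$, that is:
\begin{equation}
D_{0i}q_0=D_{1i}q_1=0,\qquad D_{0i}q_1=-D_{1i}q_0=:\Xi_i
\end{equation}
These are the constraints of a six-dimensional hypermultiplet. They give $D_{0i}\Xi_j=-\p_{ij}q_0$ and $D_{1l}\Xi_j=\p_{jl}q_1$. Evaluating $\{D_{0i},D_{1l}\}\Xi_j$, we obtain the Dirac equation:
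\begin{equation}
\p_{ij}\Xi_l+\p_{jl}\Xi_i+\p_{li}\Xi_j=0
\end{equation}
At $\theta_R=0$ we have $\Xi_i=\pm\xi'JWJ\xi_i$. Therefore:
\begin{equation}\label{Dirac}
J(\p_IW)J\,\Gamma^I=0,\qquad\Gamma^IJ(\p_IW)J=0
\end{equation}
where the second equation follows by exchanging left and right.

\paragraph{Solution of the Dirac equation.}
Substitute Eq.~(\ref{W}) into Eq.~(\ref{Dirac}). The $\Gamma^I$ commute with $J$. Since $\hat u_AJ=J\hat u_A=0$, the sum over $I$ in $J\,\Gamma_IU\Gamma^IJ$ can be extended to all ten directions. We get:
\begin{equation}
J(\Gamma_mU\Gamma^m+6U')J=0,\qquad J(\Gamma_mU'\Gamma^m+6U)J=0
\end{equation}
for all isotropic planes.

The bispinors $X$ with $JXJ=0$ for all $J$ form an invariant subspace. It contains no forms of degree $2,\ldots,5$, as one sees by multiplying the dual plane by transverse gamma-matrices. On $q$-forms, $\Gamma_mU\Gamma^m=(-1)^q(10-2q)U$. So for $2\leq q\leq5$ the $q$-form components satisfy:
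\begin{equation}
(-1)^q(10-2q)U_q+6U'_q=0,\qquad(-1)^q(10-2q)U'_q+6U_q=0
\end{equation}
Hence $U_q=U'_q=0$ for $q=3,4,5$, and $U_2'=-U_2$.

In Type IIB this leaves $W=(U_0+U_0')\hat x+[\hat x,U_2]$, which is a one-form. This gives Eq.~(\ref{betaB}). In Type IIA, $W$ is a scalar plus a multiple of $\hat x\hat a$. The scalar does not contribute to $\hat uW\hat u$, and we get Eq.~(\ref{betaA}).

\subsection{There are no solutions of weight 5}

Let $f$ be a solution of weight 5, odd in $\theta_L$ and even in $\theta_R$. Let $S$ be the right supersymmetry generator whose parameter is a nonzero pure spinor $\lambda$. Then $S^2=0$.

The solution $Sf$ is of the kind described in Section \ref{A2}, and it is annihilated by $S$. The term linear in $\theta$ in $S(Sf)=0$ gives:
\begin{equation}
\beta(x,u)\lambda=0\qquad\mbox{for all $x$ and all null $u$}
\end{equation}
For a generic null $u$ we have $\hat u\lambda\neq0$.
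\begin{itemize}
\item In Type IIB, Eq.~(\ref{betaB}) gives $u\cdot b(x)=0$ for generic null $u$. So $b=0$.
\item In Type IIA, take a non-null $x$ orthogonal to $u$. Then $\hat x$ is invertible, and Eq.~(\ref{betaA}) gives $u\cdot a=0$ for generic null $u$. So $a=0$.
\end{itemize}
In both cases $\beta=0$, and therefore $Sf=0$.

Pure spinors span the spinor representation, so $f$ is annihilated by all the right supersymmetries. It is then independent of $x$ and $\theta_R$, and has degree 5 in $\theta_L$. By Section \ref{A1} it is zero. This proves the Proposition.

\end{document}
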